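\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pf}{{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\ute}{\underline\theta}
\newcommand{\uv}{\underline v}
\newcommand{\uP}{\underline P}
\newcommand{\umu}{\underline\mu}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Global Existence and Exponential Stability of Compressible Navier-Stokes System with Degenerate Viscosity and Heat-Conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional compressible Navier-Stokes system for an ideal polytropic gas whose viscosity and heat conductivity are proportional to the powers $\te^\al$ and $\te^\beta$ of the temperature. For $0<\al\le 2/3$ and $\beta>1+6\al$, we prove that all $H^1$ initial data with positive specific volume and temperature generate a unique global strong solution. The specific volume and the temperature stay between two positive constants, and the solution converges exponentially to equilibrium. The range of exponents does not depend on the data, and no condition is placed on the adiabatic exponent or on the equilibrium temperature. This carries the theorem of Huang and Shi for constant viscosity over to a two-dimensional region of exponents, which includes the viscosity law of hard spheres when $\beta>4$.
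\end{abstract}

Math Subject Classification: 35Q35; 76N10.

\section{Introduction}

In the Lagrange mass coordinate $x\in(0,1)$, the specific volume $v>0$, the velocity $u$ and the absolute temperature $\te>0$ of a viscous heat-conducting gas obey
\be\label{ns}
v_t=u_x,\qquad u_t+P_x=\Big(\mu\frac{u_x}{v}\Big)_x,\qquad
\Big(e+\frac{u^2}2\Big)_t+(Pu)_x=\Big(\kappa\frac{\te_x}{v}+\mu\frac{uu_x}{v}\Big)_x .
\ee
We take the gas to be ideal and polytropic, with transport coefficients given by power laws:
\be\label{laws}
P=R\te/v,\qquad e=c_v\te,\qquad \mu=\tilde\mu\te^\al,\qquad \kappa=\tilde\kappa\te^\beta,
\ee
where $R,c_v,\tilde\mu,\tilde\kappa$ are positive constants. The initial and boundary conditions are
\be\label{ibc}
(v,u,\te)|_{t=0}=(v_0,u_0,\te_0),\qquad u=\te_x=0\ \mbox{ at } x=0,1.
\ee
The laws \eqref{laws} come from kinetic theory. For an intermolecular potential $r^{-a}$, the Chapman-Enskog expansion gives $\al=\beta=(a+4)/(2a)$, see \cite{cc}.

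For constant viscosity the large-data theory is well developed. When $\al=\beta=0$, global existence is due to Kazhikhov and Shelukhin \cite{ks} and exponential stability to Kazhikhov \cite{kaz}. When $\al=0$ and $\beta>0$, Jenssen and Karper \cite{jk} constructed weak solutions for $\beta<3/2$, and Pan and Zhang \cite{pz} constructed strong solutions. Huang and Shi \cite{hs} then obtained time-independent bounds and exponential stability for $\al=0$, all $\beta>0$ and all $H^1$ data. These works rest on Kazhikhov's representation of $v$, which is lost when $\mu$ depends on $\te$.

For $\al>0$, Liu, Yang, Zhao and Zou \cite{lyzz} obtained large solutions when the adiabatic exponent is close to $1$. The case of small $\al$ was treated by Wang and Zhao \cite{wz} for coefficients that also depend on $v$, by Sun, Zhang and Zhao \cite{szz} on a bounded interval with $H^2$ data, and by Wang and Zhang \cite{wzh} on unbounded domains with $H^1$ data. Recently, Li, Lu and Shang \cite{lls} (for $\al>2$, $\beta>2\al+4$) and Chen \cite{chen} (for $\al\ge1/2$, $\al+\beta>1$) proved global existence when the boundary or far-field temperature is large. In each of these results, some parameter has to be small or large in a way that depends on the size of the data.

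We remove this dependence in an explicit region of exponents. Set
\[
v_\infty=\int_0^1v_0\,dx,\qquad \te_\infty=\int_0^1\Big(\te_0+\frac{u_0^2}{2c_v}\Big)dx .
\]

\begin{theorem}\label{thm}
Let
\be\label{range}
0<\al\le\frac23,\qquad \beta>1+6\al,
\ee
and let the initial data satisfy
\be\label{data}
v_0,\te_0\in H^1(0,1),\quad u_0\in H^1_0(0,1),\quad \inf v_0>0,\quad \inf\te_0>0 .
\ee
Then \eqref{ns}--\eqref{ibc} has a unique global strong solution, and
\be\label{class}
\begin{cases}
v,\te\in L^\infty(0,\infty;H^1),\quad u\in L^\infty(0,\infty;H^1_0),\\
v_t\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1),\\
u_x,\te_x,u_t,\te_t,v_{xt},u_{xx},\te_{xx}\in L^2((0,1)\times(0,\infty)).
\end{cases}
\ee
There are positive constants $C$ and $\eta_0$ such that, for all $x\in(0,1)$ and $t\ge0$,
\be\label{concl}
C^{-1}\le v(x,t),\ \te(x,t)\le C,\qquad
\|(v-v_\infty,u,\te-\te_\infty)(\cdot,t)\|_{H^1}\le Ce^{-\eta_0t}.
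\ee
These constants depend only on the constants in \eqref{laws}, the $H^1$ norm of the data, $\inf v_0$ and $\inf\te_0$.
\end{theorem}

We add three remarks.

\begin{remark}
The hypotheses on the data and the conclusions are those of \cite{hs}, where $\al=0$. For every $\beta>1$, the data-dependent smallness of $\al$ required in \cite{szz} is replaced by the explicit condition \eqref{range}, and $H^2$ data are replaced by $H^1$ data.
\end{remark}

\begin{remark}
The exponent $\al$ need not be small. The hard-sphere viscosity $\al=1/2$ is allowed for $\beta>4$. For $\beta>5$ every $\al\in(0,2/3]$ is allowed, and hence the viscosity law of every potential $r^{-a}$ with $a\ge12$.
\end{remark}

\begin{remark}
The theorem does not reach the Chapman-Enskog line $\al=\beta$, and we do not claim that \eqref{range} is optimal. The bound $2/3$ is essential only in \eqref{fminus}, and the factor $6$ only in \eqref{six}.
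\end{remark}

Let us describe the proof. With the total pressure $\Pi=P-\mu u_x/v$, we have $(\ln v)_t=(P-\Pi)/\mu$. The momentum equation controls $\int\Pi\,dt$, which is not enough when $\mu$ varies along a particle path. Our first step is to show that $\int|\Pi|\,dt$ is bounded and almost Lipschitz in $x$ (Lemmas \ref{lstress} and \ref{lwindow}). For this we prove linear estimates whose constants do not involve the diffusion coefficient at all. They combine duality, in the spirit of \cite{ps}, with the doubling of variables of Kru\v zkov \cite{kr} (see also \cite{ac}).

The second step gives the lower bounds of $v$ and $\te$ together. We compare the solution with an auxiliary gas that is driven by $|\Pi|$, conducts no heat, and stays close to a very low isentrope (Lemma \ref{lcomp}). This gas is cold, so that under \eqref{range} heat conduction is only a perturbation in the comparison.

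The third step is the upper bound of $\te$. We estimate the H\"older exponent of $u$ explicitly in terms of $M=\sup\te$, which leads to $M\le C(M^{2-\beta}+M^\al\ln M)$ (Lemma \ref{lupper}). The derivative estimates and the decay then follow by the energy method.

\section{Proof of Theorem \ref{thm}}

We start from the usual local theory, which is obtained by the contraction principle (cf.\ \cite{nash,hs,wzh}).

\begin{lemma}\label{llocal}
Under \eqref{data}, the problem \eqref{ns}--\eqref{ibc} has a unique strong solution with $v,\te>0$, which has the regularity \eqref{class} on some interval $(0,T)$. The time $T$ depends only on the constants in \eqref{laws}, the $H^1$ norm of the data, $\inf v_0$ and $\inf\te_0$.
\end{lemma}

Let $T^*$ be the maximal existence time. After rescaling $x,t,v,u,\te$, we may assume that $R=\tilde\mu=v_\infty=\te_\infty=1$ and that the interval is $(0,L/2)$ for some $L>0$. We extend $u$ oddly and $v,\te$ evenly to $\T=\mathbb R/L\mathbb Z$, and write $c,k$ for the new values of $c_v,\tilde\kappa$. With
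\[
\mu=\te^\al,\quad\kappa=k\te^\beta,\quad a=\frac\mu v,\quad d=\frac{\kappa}{cv},\quad b=\te^{1-\al},\quad \Pi=P-au_x=a(b-u_x),
\]
the system becomes
\be\label{sys}
v_t=u_x,\qquad u_t=-\Pi_x,\qquad \te_t=(d\te_x)_x-c^{-1}\Pi u_x .
\ee
Integrals in $x$ and norms $\|\cdot\|_p$ are taken over $\T$ unless stated otherwise, and $\bar\te$ is the mean of $\te$. The letter $C$ denotes constants with the dependence stated in Theorem \ref{thm}. We write $g^\eta$ for the mollification of $g$ in $x$ by an even nonnegative kernel supported in $[-\eta,\eta]$.

We shall use Stampacchia's lemma \cite[Chapter II, Appendix B]{kst}. Let $\varphi\ge0$ be nonincreasing, and let $\varphi(j')\le B(j'-j)^{-\sigma}\varphi(j)^\tau$ for $j'>j\ge j_0$, where $\sigma>0$ and $\tau>1$. Then
\be\label{stamp}
\varphi(j_0+j_1)=0\quad\mbox{for}\quad j_1^\sigma=2^{\sigma\tau/(\tau-1)}B\varphi(j_0)^{\tau-1}.
\ee

The basic estimates are expressed through $\phi(s)=s-1-\ln s$ and
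\[
\E(t)=\int\Big(\frac{u^2}2+\phi(v)+c\phi(\te)\Big)dx,\qquad
D(t)=\int\Big(\frac{\mu u_x^2}{v\te}+\frac{\kappa\te_x^2}{v\te^2}\Big)dx .
\]

\begin{lemma}\label{lbasic}
Let $\epsilon_0=\frac12\big(1-\frac{1+\al}\beta\big)>0$ and $Y=\int_0^x(v-1)dy$. On $[0,T^*)$,
\begin{gather}
\E'+D=0,\qquad \int v\,dx=L,\qquad \int(u^2+|\ln v|)dx\le C,\qquad C^{-1}\le\bar\te\le1,\label{ent}\\
\osc\te^{\beta/2}\le CD^{1/2},\qquad \|\te\|_\infty^\beta\le C(1+D),\label{osc}\\
\int(1+\mu)|u_x|dx\le CD^{1/2}(1+D)^{1/2-\epsilon_0},\qquad \int v|\Pi|dx\le C(1+D)^{1-\epsilon_0},\label{l1}\\
\frac d{dt}\int uY\,dx=\int\big(\Pi(v-1)+u^2\big)dx.\label{vir}
\end{gather}
\end{lemma}

\pf The means of $v$ and $c\te+u^2/2$ are conserved, and equal $1$ and $c$. Testing the equations \eqref{sys} with $1-1/v$, $u$ and $c(1-1/\te)$ gives $\E'+D=0$, and the rest of \eqref{ent} follows by Jensen's inequality. Since $\int v\,dx=L$, Cauchy's inequality gives \eqref{osc}, as well as
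\[
\int(1+\mu)|u_x|dx\le CD^{1/2}(1+\|\te\|_\infty)^{(1+\al)/2},
\]
which implies \eqref{l1}. Finally, \eqref{vir} follows from $Y_t=u$. \qed

\medskip
By \eqref{osc}, we can fix $\delta_0\in(0,1)$ such that $D\le\delta_0$ implies $C^{-1}\le\te\le2$. We call a time $t$ \emph{admissible} if $t=0$ or $D(t)\le\delta_0$. At such a time, $\te\ge C^{-1}$ and $\|u_x\|_1\le C$. We put $T_0=2+4\E(0)/\delta_0$, so that the times which are not admissible have measure at most $T_0/4$.

The next two lemmas are linear. Their diffusion coefficients are arbitrary positive H\"older continuous functions, on which the constants do not depend. In the backward problems we may therefore argue with classical solutions, smoothing the coefficients and data if necessary. We write $I_r=[x_0-r,x_0+r]$.

\begin{lemma}\label{lgrad}
Let $\psi_t+a\psi_{xx}=ag+g_0(t)$ in $I_r\times(t_1,t_2)$ and $\psi(\cdot,t_2)=0$. Then
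\[
|\psi_x(x_0,t)|\le 2r^{-1}\sup_t\osc_{I_r}\psi+r\sup|g| .
\]
\end{lemma}

\pf Let $m_0=\sup_t\osc_{I_r}\psi$ and $m_1=m_0r^{-2}+\frac12\sup|g|$. On $I_r\times I_r$, set
\[
B=m_0r^{-2}\big((x-x_0)^2+(y-x_0)^2\big)+m_1|x-y|\big(2r-|x-y|\big).
\]
Off the diagonal, $B_{xx}=B_{yy}=-\sup|g|$. Hence $w=\psi(x,t)-\psi(y,t)-B$ satisfies there
\[
w_t+a(x,t)w_{xx}+a(y,t)w_{yy}\ge0 .
\]
Moreover, $w\le0$ on the diagonal, on the boundary of the square, and at $t=t_2$. So $w\le0$ by the maximum principle. Taking $y=x_0$ and letting $x\to x_0$ from both sides gives $|\psi_x(x_0,t)|\le2rm_1$. \qed

\begin{lemma}\label{ldual}
{\rm(i)} Let $n_t=(an)_{xx}+g_x+f$ in $Q=I_r\times(t_1,t_2)$, with $an\in L^2(t_1,t_2;H^1)$ and $n(\cdot,t_1)=n_0+(n_1)_x$. Then $\Psi(x)=\int_{t_1}^{t_2}|an|dt$ satisfies
\be\label{hh}
\frac1{2r}\int_{I_r}\Psi\,dx\le\frac{\Psi(x_0-r)+\Psi(x_0+r)}2+e(r),
\ee
where
\[
e(r)=Cr\big(\|n_0\|_{L^1(I_r)}+\|f\|_{L^1(Q)}\big)+C\big(\|n_1\|_{L^1(I_r)}+\|g\|_{L^1(Q)}\big).
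\]

{\rm(ii)} Let $b_t=(db_x)_x+f$ in $\T\times(t_1,t_2)$, and let $0\le\Psi\le1$, $\Psi_t\ge0$, $|\Psi_x|\le\Lambda$. Then
\[
\iint b\Psi_t\,dxdt\le C\ln(2+\Lambda)\Big(\|b(t_1)\|_1+\iint|f|dxdt\Big).
\]
\end{lemma}

\pf (i) Take $\chi\in C_c^\infty(Q)$ with $|\chi|\le1$, and solve
\[
\psi_t+a\psi_{xx}=-\frac{a\chi}{2r},\qquad \psi=0\ \mbox{ for }x=x_0\pm r\mbox{ and for }t=t_2 .
\]
By comparison, $|\psi|\le(r^2-(x-x_0)^2)/(4r)$. Thus $|\psi|\le r/4$, and $|\psi_x|\le1/2$ at the end points. After odd reflection at the end points, Lemma \ref{lgrad} gives $|\psi_x|\le C$ in $Q$. Testing the equation for $n$ with $\psi$, we find
\[
\frac1{2r}\iint_Q\chi an\,dxdt=\int_{I_r}\psi n(t_1)dx-\int_{t_1}^{t_2}\big[\psi_xan\big]_{x_0-r}^{x_0+r}dt+\iint_Q(\psi f-\psi_xg)dxdt .
\]
The supremum over $\chi$ yields \eqref{hh}.

(ii) Let $\rho=\min\{L/10,1/(2+\Lambda)\}$. Choose a partition of unity $\{\chi_i\}$ on $\T$ whose supports are intervals of length comparable to $\rho$ with bounded overlap, and such that $|\chi_i'|\le C/\rho$. Solve
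\[
-\partial_tG_i-(d\,\partial_xG_i)_x=\chi_i\Psi_t,\qquad G_i(\cdot,t_2)=0 .
\]
Then $G_i\ge0$ and $\int G_idx\le C\rho$. Put $w_i=\chi_i(\Psi(\cdot,t_2)-\Psi)$. A primitive in $x$ of $G_i-w_i$ satisfies the equation of Lemma \ref{lgrad}, with coefficient $d$ and $g=-\partial_xw_i$. Its oscillation over a period is at most $C\rho$. Also $|g|\le C/\rho$, and $g$ vanishes outside the support of $\chi_i$. Applying Lemma \ref{lgrad} with $r=\rho$, and with $r$ equal to the distance to this support, we get
\[
G_i(x,t)\le\frac{C\rho}{\rho+\dist(x,\operatorname{supp}\chi_i)} .
\]
Hence $0\le G=\sum G_i\le C\ln(2+\Lambda)$. It remains to note that
\[
\iint b\Psi_t\,dxdt=\int Gb(t_1)dx+\iint Gf\,dxdt .
\]
\qed

\medskip
We return to the gas. By \eqref{sys},
\be\label{beq}
b_t=(db_x)_x+f,\qquad f=(1-\al)\big(\al\te^{-\al-1}d\te_x^2-c^{-1}\te^{-\al}\Pi u_x\big).
\ee
Since $\Pi=a(b-u_x)$, the product $\Pi u_x$ is positive only where $0<u_x<b$. There $0<\Pi<P$, and so
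\[
\te^{-\al}\Pi u_x\le\te^{1-2\al}\Pi,\qquad \te^{-\al}\Pi u_x\le\Pi+\te^{1-2\al}u_x^2/v .
\]
We use the first bound for $\te\ge1$. For $\te\le1$ we use the second, together with $\te^{1-2\al}\le\te^{\al-1}$, which holds because $\al\le2/3$. This gives for the negative part of $f$
\be\label{fminus}
f_-\le C\max\{1,\te^{1-2\al}\}|\Pi|+C\frac{\mu u_x^2}{v\te}.
\ee
In what follows, $\omega(r)=r\ln^2(e+1/r)$.

\begin{lemma}\label{lstress}
For $t_1<t_2<T^*$, let
\[
\Phi(x)=\int_{t_1}^{t_2}|\Pi|dt,\qquad X=1+\int_{t_1}^{t_2}\!\!\int(|\Pi|+|f|)dxdt .
\]
Then $\Phi\le CX$. If $t_1$ is admissible, then also $|\Phi(x)-\Phi(y)|\le CX\omega(|x-y|)$.
\end{lemma}

\pf If $m(r)$ denotes the mean of $\Psi$ over $I_r$, then \eqref{hh} reads
\be\label{mean}
rm'(r)\ge-e(r).
\ee
For periodic $\Psi$, the number $m(L/2)$ is the mean over $\T$.

First, take $n=b_x$, which solves $n_t=(dn)_{xx}+f_x$. With $n_1=b(t_1)$, we have $e(r)\le CX$. The function $\Psi=\int|db_x|dt$ is even and vanishes at $0$ and $L/2$. So \eqref{hh} on $[0,L/2]$ shows that its mean is at most $CX$. Integrating \eqref{mean} from $r$ to $L/2$, we obtain
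\[
\int_{t_1}^{t_2}\!\!\int_{I_r}|db_x|dxdt\le CXr\ln(e+1/r),\qquad 0<r\le L/2 .
\]

Next, take $n=b-u_x$, which solves $n_t=(an)_{xx}+(db_x)_x+f$ and has $\Psi=\Phi$. The choice $n_0=b(t_1)$, $n_1=-u(t_1)$ gives $e(r)\le CXr^{1/2}$. Integrating \eqref{mean} over $(0,L/2)$ gives $\Phi(x_0)\le CX$.

Finally, if $t_1$ is admissible, we can take $n_1=0$, and then $e(r)\le CXr\ln(e+1/r)$. Integrating \eqref{mean} over $(0,r)$ and using \eqref{hh} once more, we get
\[
\Phi(x+r)-\Phi(x)\le\tfrac12\big(\Phi(x+2r)-\Phi(x)\big)+CX|r|\ln(e+1/|r|),\qquad |r|\le L/2 .
\]
We iterate this $j$ times, with $2^j|r|$ comparable to $L$, and use $\Phi\le CX$. This proves the last claim. \qed

\medskip
The lower bounds will come from a continuity argument with a large parameter $S$. The constants $C$ do not depend on $S$. Assume that $t_0$ is admissible, that $t_0<t_*\le t_0+T_0$, $t_*<T^*$, and that
\be\label{boot}
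v\ge e^{-13S},\qquad \te\ge e^{-13S}\qquad\mbox{on }\T\times[t_0,t_*].
\ee
From now on, $\Phi(x,t)=\int_{t_0}^t|\Pi(x,\tau)|d\tau$.

\begin{lemma}\label{lwindow}
Let \eqref{boot} hold with $S$ large. Then, with $K=(\ln S)^C$, we have on $[t_0,t_*]$
\begin{gather}
\Phi\le K,\qquad|\Phi(x,t)-\Phi(y,t)|\le K\omega(|x-y|),\label{modx}\\
\Phi(x,t)-\Phi(x,t')\le K/S\quad\mbox{if }0\le t-t'\le e^{-S/2},\label{modt}\\
\int_{t_0}^{t_*}\|\Pi\|_2(1+D)^{1/4}dt\le e^{CS}.\label{pi2}
\end{gather}
\end{lemma}

\pf Double integrals are over $\T\times(t_0,t_*)$. First, let $\tilde D=1+D+\int au_x^2dx$. Testing the momentum equation with $u$ and using \eqref{osc} and \eqref{boot}, we get
\[
\int_{t_0}^{t_*}\tilde D\,dt\le C+\iint\frac{\te^{2-\al}}v\,dxdt\le e^{CS}.
\]
Also,
\[
\|\Pi\|_2^2\le e^{CS}\big(\|\te\|_\infty+\|\te\|_\infty^\al\tilde D\big)\le e^{CS}\tilde D^{1+\al/\beta}.
\]
Since $\al/\beta<1/6$, this proves \eqref{pi2}.

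We shall use the elementary inequality
\be\label{moll}
\|g-g^\eta\|_2^2\le2\eta\|g\|_\infty\|g_x\|_1 .
\ee
It gives $\|b-b^\eta\|_2\le\eta^{1/2}e^{CS}\tilde D$. We also have $\|b-b^\eta\|_2\le2\|b\|_2\le C\tilde D^{(1-2\al)_+/(2\beta)}$. As $\al+(1-2\al)_+<\beta$, a geometric mean of these two bounds yields, for some $\epsilon>0$,
\[
\|b-b^\eta\|_2\|\Pi\|_2\le\eta^\epsilon e^{CS}\tilde D .
\]
Hence we can choose $\eta=e^{-CS}$ such that
\be\label{commb}
W:=\iint b|\Pi|dxdt\le1+\iint b\,\Phi^\eta_t\,dxdt .
\ee

Next, let $X=1+\iint(|\Pi|+|f|)dxdt$. Divide $[t_0,t_*]$ into at most $X$ intervals, on each of which the integral of $|\Pi|+|f|$ is at most $1$. By Lemma \ref{lstress}, $\Phi^\eta$ increases by at most $C$ on each of them, and $|\Phi^\eta_x|\le CXS^2$ throughout. Applying Lemma \ref{ldual}(ii) on each interval, we deduce from \eqref{commb} that
\be\label{WX}
W\le CX\ln(SX).
\ee

Conversely, \eqref{vir} and \eqref{l1} give $\iint\Pi\,dxdt\le C$. Where $\Pi<0$ we have $\mu u_x>\te$, so that $\Pi_-\le\mu^2u_x^2/(v\te)$. Splitting at the temperature $\Theta=1+W$, we find
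\[
\iint|\Pi|dxdt\le C+2\iint\Pi_-dxdt\le C\Theta^\al+2\Theta^{\al-1}W\le C\Theta^\al .
\]
If $\al\ge1/2$, then \eqref{fminus} gives $\iint f_-dxdt\le C\Theta^\al$. If $\al<1/2$, it gives
\[
\iint f_-dxdt\le C+C\Theta^{1-2\al}\iint|\Pi|dxdt+C\Theta^{-\al}W\le C\Theta^{1-\al}.
\]
Moreover, $\iint f\,dxdt\le C$ by \eqref{beq}. Therefore $X\le C(1+W)^{\max\{\al,1-\al\}}$. The exponent is less than $1$, so \eqref{WX} implies $X\le(\ln S)^C$. Now \eqref{modx} follows from Lemma \ref{lstress}.

Finally, let $0\le t-t'\le e^{-S/2}$. By \eqref{l1} and H\"older's inequality,
\be\label{short}
\int_{t'}^t\!\!\int(|u_x|+v|\Pi|)dxd\tau\le C(t-t')^{\epsilon_0}.
\ee
Let $r=C_1/S$ with $C_1$ large. By \eqref{ent}, \eqref{short} and Chebyshev's inequality, each interval of length $r$ contains a point $y$ such that
\[
v(y,t')\ge e^{-\epsilon_0S/8},\qquad\int_{t'}^t(|u_x|+v|\Pi|)(y,\tau)d\tau\le Se^{-\epsilon_0S/2}.
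\]
Since $v_t=u_x$, we have $v(y,\cdot)\ge\frac12e^{-\epsilon_0S/8}$ on $[t',t]$. Thus $\Phi(y,t)-\Phi(y,t')\le1/S$. Together with \eqref{modx}, this gives \eqref{modt} after enlarging the exponent in $K$. \qed

\medskip
We now define the auxiliary gas. Set
\[
m=\frac{\beta-1}\al>6,\quad s=\min\Big\{\frac12,\frac{m-6}4\Big\},\quad \nu=\frac{c+1}\al,\quad \ell=3+\frac1\al,\quad\varepsilon=\frac c{2c+4},
\]
\[
\Lambda=S^{1-s},\qquad\lambda=\frac{(\ell+1)c\Lambda}\al,\qquad p=NS,\qquad\eta=8^{-2p}.
\]
Here $N$ is a large constant, which is fixed before $S$. The constants $C$ do not depend on $N$, and $o(1)$ refers to $S\to\infty$ with $N$ fixed. For $h>0$, let
\be\label{aux}
z=\Lambda h,\quad\umu=\ute^\al=\frac{\al h}c,\quad
\uv=\ute^{-c}e^{-S-\lambda(2\Phi^\eta-h)},\quad\uP=e^{\ell z}\frac{\ute}{\uv}.
\ee
For each $x$, we determine $h(x,t)$ by the ordinary differential equation
\be\label{ode}
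h_t=(1-2z)\Phi^\eta_t-\uP,\qquad h(x,t_0)=1/S .
\ee

\begin{lemma}\label{lcomp}
Let $N$ and then $S$ be large. Assume \eqref{boot} and $v(\cdot,t_0)\ge e^{-(1-\varepsilon)S}$. Then $h$ exists on $[t_0,t_*]$, and
\begin{gather}
\ute\ge e^{-10S},\qquad h\le S^{-1+o(1)},\qquad|h_x|\le S^{2+o(1)},\qquad\int_{t_0}^{t_*}\uP\,dt\le K+1,\label{hb}\\
\te\ge\ute,\qquad v\ge e^{-z}\uv .\label{cmp}
\end{gather}
\end{lemma}

\pf {\it Step 1: proof of \eqref{hb}.} As long as $z\le1/4$, the relation $\lambda K=o(S)$ gives
\be\label{Pb}
C^{-1}e^Sh^\nu\le\uP\le e^{2S}h^\nu,
\ee
and \eqref{ode} gives $\int\uP\,dt\le K+1$. From $h_t\ge-e^{2S}h^\nu$ we get $h^{1-\nu}\le e^{3S}$. As $\al(\nu-1)>1/3$, this implies $\ute\ge e^{-10S}$.

By \eqref{Pb} and the bound on $\int\uP\,dt$, the inequality $h>2/S$ cannot hold during a time $e^{-S/2}$. Hence $h\le(K+2)/S$ by \eqref{modt}. In particular $z=o(1)$, and the solution exists on all of $[t_0,t_*]$.

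To bound $h_x$, put $\tilde P=\uP/(1-2z)$ and $y=h_x/(1-2z)-\Phi^\eta_x$. Dividing \eqref{ode} by $1-2z$ and differentiating in $x$, we find
\[
y_t=-A(y+\Phi^\eta_x)-2\lambda\tilde P\Phi^\eta_x,\qquad A=(1-2z)\partial_h\tilde P=(\nu+o(1))\frac{\tilde P}h\ge2\lambda\tilde P .
\]
Since $y(t_0)=0$, it follows that $|y|\le2\sup|\Phi^\eta_x|$. By \eqref{modx}, $|\Phi^\eta_x|\le CK\ln^2(1/\eta)\le S^{2+o(1)}$. This proves \eqref{hb}.

Now let $H=\frac c\al\te^\al$, so that $\te\ge\ute$ means $H\ge h$. At time $t_0$ we have $H>h$. We assume that $H\ge h$ on an interval $[t_0,t^\sharp]\subset[t_0,t_*]$, and prove that $H>h$ and $v\ge e^{-z}\uv$ there. By continuity, this gives \eqref{cmp}.

{\it Step 2: the specific volume.} Since $\te\ge\ute$ and $\al<1$,
\[
(\ln v)_t=\frac bv-\frac\Pi\mu\ge\frac{\ute/v-\Phi_t}{\umu}.
\]
Let $\mathcal R=\int_{t_0}^t(\Phi-\Phi^\eta)_t\,\umu^{-1}d\tau$. We have $|\Phi-\Phi^\eta|\le\eta^{1/2}$ and $\int|h_t|dt\le2K+1$. So integration by parts gives $|\mathcal R|\le e^{CS}\eta^{1/2}$, which is at most $z$ for large $N$. Thus $\hat v=ve^{\mathcal R}$ satisfies
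\[
(\ln\hat v)_t\ge\frac{e^{-z}\ute/\hat v-\Phi^\eta_t}{\umu}.
\]
On the other hand, \eqref{aux} and \eqref{ode} give
\begin{align*}
(\ln\uv)_t&=-\frac{h_t}{\umu}-2\lambda\Phi^\eta_t+\lambda h_t
\le\frac{\uP-\Phi^\eta_t}{\umu}+\Big(\frac{2c\Lambda}\al-\lambda\Big)\Phi^\eta_t-\lambda\uP\\
&\le\frac{(1-(\ell+1)z)\uP-\Phi^\eta_t}{\umu}\le\frac{e^{-z}\ute/\uv-\Phi^\eta_t}{\umu}.
\end{align*}
At time $t_0$ we have $\uv\le e^{-(1-\varepsilon)S}\le\hat v$. Therefore $\hat v\ge\uv$, and $v\ge e^{-z}\uv$.

{\it Step 3: the temperature at most times.} By \eqref{sys} and the concavity of $\te^\al$,
\be\label{Heq}
H_t\ge(dH_x)_x+\frac{\Pi^2}P-\Pi\ge(dH_x)_x+|\Pi|-P .
\ee
Define $Z\le1$ by $H=h+\Lambda h^2(1-Z)$. Then $Z(\cdot,t_0)<0$. On the set $\{Z>0\}$ we have $\te\le e^{z/\al}\ute$, and Step 2 gives there
\[
P\le e^{-2z}\uP\le(1-z)\uP,\qquad d\le C\te^{\beta-1}P\le Ch^m\uP .
\]
Consequently, on this set,
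\be\label{Zeq}
\Lambda h^2Z_t=\big(1+2z(1-Z)\big)h_t-H_t\le-(dH_x)_x+|\Pi|^\eta-|\Pi|-z\uP .
\ee
We test \eqref{Zeq} with $F=Z_+^{p-1}/(\Lambda h^2)$. From $H_x=(1+2z(1-Z))h_x-\Lambda h^2Z_x$, we obtain
\[
H_xF_x\le Z_+^{p-2}\Big(-\frac p2Z_x^2+\frac{Cph_x^2}{\Lambda^2h^4}\Big).
\]
By \eqref{hb} and the choice of $s$, on $\{Z>0\}$,
\be\label{six}
\frac{Cp\,d\,h_x^2}{\Lambda^2h^4}\le\frac{Cp\,h^{m-3}h_x^2}{\Lambda^2}\,\frac\uP h\le S^{6-m+2s+o(1)}\frac\uP h\le\frac{\uP}{8h}.
\ee
It follows that
\[
\frac1p\frac d{dt}\int Z_+^pdx+\frac p2\int dZ_+^{p-2}Z_x^2dx
\le\int Z_+^{p-2}\Big(\frac18-Z\Big)\frac\uP h\,dx+\int(F^\eta-F)|\Pi|dx .
\]
The first term on the right is at most $e^{CS}8^{-p}$. On $\{Z>0\}$ we have $e^{-10S}\le\te\le1$, so that $\|F\|_\infty\le e^{CS}$ and $\|F_x\|_1\le e^{CS}(1+D)^{1/2}$. By \eqref{moll} and \eqref{pi2}, the time integral of the second term is at most $e^{CS}\eta^{1/2}=e^{CS}8^{-p}$.

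Next, let $g\in H^1$ vanish wherever $H\ge2\sup h$. Then $g$ has a zero, since $\bar\te\ge C^{-1}$. Using $\int v\,dx=L$ and $\kappa\ge e^{-CS}$, we get
\be\label{sob}
\|g\|_\infty^2\le\|g_x\|_1^2\le e^{CS}\int dg_x^2dx .
\ee
Taking $g=Z_+^{p/2}$, we conclude that
\[
\int_{t_0}^{t^\sharp}\|Z_+\|_\infty^pdt\le e^{CS}8^{-p}.
\]
Hence the set of times at which $\max Z>1/4$ has measure at most $e^{CS}2^{-p}$. For large $N$, this is at most $\delta:=e^{-NS/2}$.

{\it Step 4: the temperature at all times.} Given $t\in[t_0,t^\sharp]$, choose $t'\in[t_0,t]$ with $t-t'\le2\delta$ and $Z(\cdot,t')\le1/4$. For $\tau\in[t',t]$, set
\[
\zeta=\tilde h-e^{13S}(\tau-t')-H,\qquad \tilde h=\Big(h+\frac34\Lambda h^2\Big)(\cdot,t').
\]
Then $\zeta(\cdot,t')\le0$. On $\{\zeta>0\}$ we have $P\le e^{13S}$ and $d\le e^{CS}$, and \eqref{Heq} gives $\zeta_\tau\le(d(\zeta_x-\tilde h_x))_x$. For $j\ge0$, let $\zeta_j=(\zeta-j)_+$, and let $\varphi(j)$ be the measure of $\{\zeta>j\}$ in $\T\times(t',t)$. Testing with $\zeta_j$ and using \eqref{sob}, we find
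\[
\sup_\tau\|\zeta_j\|_2^2+\int_{t'}^t\|\zeta_j\|_\infty^2d\tau\le e^{CS}\varphi(j).
\]
So $(j'-j)^4\varphi(j')\le\iint\zeta_j^4dxd\tau\le e^{CS}\varphi(j)^2$ for $j'>j$. By \eqref{stamp}, $\zeta\le e^{CS}\delta^{1/4}$.

It remains to compare $h(t)$ with $h(t')$. Averaging over intervals of length $r=\delta^{\epsilon_0/2}$ and using \eqref{modx}, \eqref{short} and \eqref{boot}, we get
\[
h(x,t)-h(x,t')\le\sup_y\big(\Phi(y,t)-\Phi(y,t')\big)\le2K\omega(r)+e^{CS}\frac{\delta^{\epsilon_0}}r\le e^{CS}\delta^{\epsilon_0/4}.
\]
Since $h\ge e^{-CS}$, we obtain for large $N$
\[
H(x,t)-h(x,t)\ge\frac34\Lambda h^2(x,t')-e^{CS}\delta^{\epsilon_0/4}>0 .
\]
This completes the proof. \qed

\medskip
The comparison can be restarted with the same $S$, and this makes the lower bounds independent of time.

\begin{lemma}\label{llower}
On $\T\times[0,T^*)$,
\be\label{lower}
v\ge C^{-1},\qquad\te\ge C^{-1}.
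\ee
Moreover, for each interval $J\subset[0,T^*)$ of length at most $1$, the function $\int_J|\Pi|dt$ has norm at most $C$ in $C^{1/2}(\T)$.
\end{lemma}

\pf Fix $S$ so large that Lemma \ref{lcomp} applies and $v_0\ge e^{-(1-\varepsilon)S}$. Let $t_0$ be admissible with $v(\cdot,t_0)\ge e^{-(1-\varepsilon)S}$. Then \eqref{hb} and \eqref{cmp} improve \eqref{boot} to $\te\ge e^{-10S}$ and $v\ge e^{-2S}$. By continuity, \eqref{boot} holds on $[t_0,t_0+T_0]\cap[0,T^*)$.

Suppose that $t_0+T_0<T^*$. The admissible times in $[t_0+T_0/2,t_0+T_0]$ have measure at least $T_0/4$. By \eqref{hb}, one of them, say $t_1$, satisfies $\int\uP\,dx\le CK$. From \eqref{Pb} and the bound on $h_x$, we infer
\[
\|h(t_1)\|_\infty^{\nu+1}\le e^{-S+o(S)}.
\]
As $\al(\nu+1)<c+2$, this gives $\ute(\cdot,t_1)\le e^{-S/(c+2)}$. Hence, if $S$ was chosen large enough,
\[
v(\cdot,t_1)\ge e^{-z}\uv\ge e^{-S+2\varepsilon S-o(S)}\ge e^{-(1-\varepsilon)S}.
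\]
We can therefore repeat the argument from $t_1$. Starting at $t_0=0$, we obtain \eqref{lower}. The last assertion follows from \eqref{modx}. \qed

\begin{lemma}\label{ldecay}
There is $\eta_1>0$ such that, on $[0,T^*)$,
\be\label{decay}
\E(t)+\int_t^{T^*}D\,d\tau\le Ce^{-\eta_1t},\qquad v(x,t)\le C(1+t).
\ee
\end{lemma}

\pf First, we treat the cases $D\le\delta_0$ and $D>\delta_0$ separately in Lemma \ref{lbasic}, and use $1-\bar\te=\|u\|_2^2/(2cL)$. This gives
\[
\|\te-\bar\te\|_\infty\le C(D^{1/2}+D),\qquad\int(u^2+\phi(\te))dx\le CD .
\]
Let $V=\int(v-1)^2/v\,dx=\int(1/v-1)dx$. Then $\int\phi(v)dx\le V\le C$ by \eqref{lower}, and
\[
\int\Pi(v-1)dx=-\bar\te V+\int(\te-\bar\te-\mu u_x)\frac{v-1}v\,dx\le-\bar\te V+C(D^{1/2}+D)V^{1/2}.
\]
Thus \eqref{vir} yields
\[
\frac d{dt}\int uY\,dx\le-C^{-1}V+CD .
\]
We also have $\E\le C(D+V)$ and $|\int uYdx|\le C\|u\|_2\|v-1\|_1\le C\E$. So $\E+\epsilon\int uYdx$ is comparable to $\E$ and decays exponentially, provided $\epsilon>0$ is small. This proves the first part of \eqref{decay}.

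Next, let $J=[t_1,t_2]\subset[j,j+1]\cap[0,T^*)$ and $g=\int_J\Pi_-dt$. Since $\partial_x\int_J\Pi\,dt=u(t_1)-u(t_2)$, Lemma \ref{llower} shows that $\|g\|_{C^{1/2}}\le C$. From $\Pi_-\le C\mu|u_x|$ and \eqref{l1}, we get $\|g\|_1\le Ce^{-\eta_1j/2}$. Hence $\|g\|_\infty\le Ce^{-\eta_1j/6}$, and summing over $j$ gives
\[
\sup_x\int_0^{T^*}\Pi_-dt\le C .
\]
Now $v_t=b-v\Pi/\mu\le b+C\Pi_-v$, and $\int_0^t\|b\|_\infty d\tau\le C(1+t)$ by \eqref{osc}. Gronwall's inequality finishes the proof. \qed

\medskip
We turn to the upper bound of the temperature, at first on bounded time intervals.

\begin{lemma}\label{lupper}
For each $T<\infty$ there are $C_T$ and $\gamma_T>0$ such that
\[
\te\le C_T,\qquad\|u(t)\|_{C^{\gamma_T}(\T)}\le C_T\qquad\mbox{for }t<\min\{T,T^*\}.
\]
\end{lemma}

\pf In this proof $C$ may depend on $T$, so that $C^{-1}\le v\le C$. We work on $[0,T']$ with $T'<\min\{T,T^*\}$, and put $M=\max\te$. We have $a_0\le a\le A$, with $a_0=C^{-1}$ and $A=CM^\al$. We may assume that $M\ge1$ (otherwise replace it by $1$).

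{\it Step 1: $u$ is bounded.} Now $\osc\te^{(\beta+1)/2}\le CD^{1/2}$, and so $\iint P^{\beta+2}dxdt\le C$. Test $u_t=(au_x)_x-P_x$ with $u_j=(u-j)_+$, where $j\ge\|u_0\|_\infty$. If $\varphi(j)$ is the measure of $\{u>j\}$, we get
\[
\iint u_j^6dxdt\le C\Big(\sup_t\|u_j\|_2^2+\iint(\partial_xu_j)^2dxdt\Big)^3\le C\varphi(j)^{3\beta/(\beta+2)} .
\]
The exponent exceeds $1$ because $\beta>1$. Since $u$ is odd, \eqref{stamp} gives $|u|\le C$.

{\it Step 2: a local energy inequality.} For $0<\rho\le1$, let $\chi_\rho=\exp(-\dist(x,x_0)/\rho)$. Test the momentum equation with $\chi_\rho(u-u_*)$, where $u_*$ is a constant. As $|\partial_x\chi_\rho|\le\chi_\rho/\rho$, Gronwall's inequality gives, for $0\le t-t'\le\rho^2/A$,
\be\label{loc}
\int_{t'}^t\!\!\int\chi_\rho au_x^2dxd\tau\le C\int\chi_\rho(u(t')-u_*)^2dx+CM^2\rho(t-t').
\ee

{\it Step 3: H\"older continuity.} Let $\gamma=a_0/(4A)$. We claim that
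\be\label{hold}
|u(x,t)-u(y,t)|\le CM^2|x-y|^\gamma .
\ee
Let $r\le\min\{1,L/2\}$, $\rho=r^{3/4}$ and $\delta=\rho^2/A$. For $\tau<t$, solve
\[
\psi_\tau+a\psi_{xx}=0,\qquad\psi(x,t)=\big(1-\dist(x,x_0)/r\big)_+ .
\]
Testing with $\psi_{xx}$ gives $\iint a\psi_{xx}^2dxd\tau\le1/r$. Since $u_{xt}=(au_x-P)_{xx}$, we have for $t'\in[t-\delta,t]$ with $t'\ge0$
\be\label{pair}
\Big|\int\psi u_x(t)dx-\int\psi u_x(t')dx\Big|=\Big|\int_{t'}^t\!\!\int P\psi_{xx}dxd\tau\Big|\le CM\Big(\frac\delta r\Big)^{1/2}\le CMr^{1/4}.
\ee
With $\sigma=t-\tau+r^2/A$, the function
\[
\Gamma=(A\sigma/r^2)^{-2\gamma}\exp\Big(-\frac{(x-x_0)^2}{4A\sigma}\Big)
\]
satisfies
\[
\Gamma_\sigma-a\Gamma_{xx}=\Gamma\Big(\frac{a}{2A\sigma}-\frac{2\gamma}\sigma+\frac{(x-x_0)^2}{4A\sigma^2}\Big(1-\frac aA\Big)\Big)\ge0 .
\]
Comparing $\psi$ with twice the periodization of $\Gamma$, we find
\[
0\le\psi\le C\chi_\rho\ \mbox{ if }t-\tau\le\delta,\qquad \psi\le Cr^\gamma\chi_\rho\ \mbox{ if }\delta/2\le t-\tau\le\delta .
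\]
If $t\ge\delta$, then \eqref{loc} provides $t'\in[t-\delta,t-\delta/2]$ with
\[
\int\chi_\rho|u_x(t')|dx\le C\rho(\delta^{-1}+M^2)^{1/2}\le CM .
\]
If $t<\delta$, we take $t'=0$ and use $|\int\psi u_{0x}dx|\le C\rho^{1/2}$. In both cases \eqref{pair} gives $|\int\psi u_x(t)dx|\le CMr^\gamma$. The left side is the difference of the means of $u(t)$ over $[x_0,x_0+r]$ and $[x_0-r,x_0]$. Summing over dyadic scales costs a factor $C/\gamma\le CM$, and \eqref{hold} follows.

{\it Step 4: the bound on $M$.} We may assume that $M\ge2\sup\te_0$, that $A\le M^\beta$, and that $\te(x_0,t)=M$. The function $\zeta=(\te-M/2)_+$ vanishes initially and satisfies weakly
\[
\zeta_t-(\tilde d\zeta_x)_x\le C(au_x^2+M^2),\qquad \tilde d=\frac k{cv}\max\{\te,M/2\}^\beta .
\]
Here $C^{-1}\le\tilde d/M^\beta\le C$. By Aronson's estimate \cite{ar}, the fundamental solution of this operator on the line is bounded, at time lag $\sigma$, by
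\[
C(M^\beta\sigma)^{-1/2}\exp\big(-|x-x_0|^2/(CM^\beta\sigma)\big).
\]
Let $\rho_j=2^{-j}$ and $\delta_j=\rho_j^2M^{-\beta}$ for $j\ge0$. For $\sigma\in[\delta_j/4,\delta_j]$, the periodized kernel is at most $C\chi_{\rho_j}/\rho_j$. We apply Duhamel's formula from the time $(t-M^{-\beta})_+$. The initial term is at most $C$, since $\bar\te\le1$. On the $j$-th time slab we use \eqref{loc}, with $t'=(t-\delta_j)_+$ and $u_*=u(x_0,t')$. By Step 1 and \eqref{hold},
\[
\frac M2\le C+C\sum_{j\ge0}\Big(\min\{1,M^44^{-j\gamma}\}+M^2\delta_j\Big)\le CM^\al\ln(2M)+CM^{2-\beta}.
\]
Since $\al<1<\beta$, this gives $M\le C$. The H\"older bound then follows from \eqref{hold}. \qed

\medskip
It remains to estimate the derivatives. As in Hoff \cite{hoff}, we use the regularity of $\Pi$, which avoids differentiating $v$ until the end.

\begin{lemma}\label{lfinal}
We have $T^*=\infty$, and \eqref{class} and \eqref{concl} hold.
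\end{lemma}

\pf Let $q=\kappa\te_x/v$. Testing the last two equations of \eqref{sys} with $u_t$ and $c\kappa\te_t$ gives
\begin{align*}
\frac d{dt}\int\Big(\frac12au_x^2-(P-1)u_x\Big)dx+\int\Pi_x^2dx&=\int\Big(\frac12a_tu_x^2-P_tu_x\Big)dx,\\
\frac12\frac d{dt}\int vq^2dx+c\int\kappa\te_t^2dx&=-\int\Big(\frac12q^2u_x+\kappa\te_t\Pi u_x\Big)dx .
\end{align*}
Consider a time interval on which $\te\le M$. Define
\[
\mathcal A=\int\Big(\frac12au_x^2-(P-1)u_x+\frac12vq^2\Big)dx+C_2\E,\qquad\mathcal B=\int(\Pi_x^2+\te_t^2)dx .
\]
By \eqref{lower}, $v(P-1)^2\le C(\phi(v)+\phi(\te))$. So $\mathcal A$ is comparable to $D+\E$ when $C_2$ is large. Moreover, $|a_t|+|P_t|\le C(|\te_t|+|u_x|)$ and $|\Pi|\le C(1+|u_x|)$. Hence
\begin{gather}
\mathcal A'+C^{-1}\mathcal B\le C\int\big(u_x^2+u_x^4+|u_x|q^2\big)dx,\label{AB}\\
\|\Pi-1\|_\infty\le C(\mathcal A+\mathcal B)^{1/2},\qquad |u_x|\le C(1+v|\Pi|).\label{sup}
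\end{gather}
These constants depend on $M$, but not on $\sup v$. We shall also use the identity
\be\label{vx}
(\ln v)_{xt}+\frac bv(\ln v)_x=\frac{b_x}v-\frac{\Pi_x}\mu+\frac{\Pi\mu_x}{\mu^2}.
\ee

First, let $t<\min\{T,T^*\}$, and let the constants depend on $T$. We have $\Pi^4\le C\Pi^3(b-u_x)$. Writing $u=(u-u^r)+u^r$, integrating by parts and using Lemma \ref{lupper}, we get
\[
\int\Pi^4dx\le Cr^{\gamma_T}\|\Pi^2\|_2\|\Pi_x\|_2+C(r)\int|\Pi|^3dx .
\]
Thus $\int u_x^4dx\le\epsilon\mathcal B+C(\epsilon)$ for every $\epsilon>0$. By \eqref{AB} and \eqref{sup},
\[
\mathcal A'+C^{-1}\mathcal B\le C(1+\mathcal A)^2 .
\]
As $\int\mathcal A\,dt\le C$ by \eqref{ent}, Gronwall's inequality bounds $\sup\mathcal A+\int\mathcal B\,dt$. Then \eqref{vx} bounds $\|v_x\|_2$. In view of \eqref{lower} and Lemma \ref{llocal}, $T^*=\infty$.

Next, take $M=2$. Since $v\le C(1+t)$, the right side of \eqref{AB} is at most
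\[
C(1+t)^3\mathcal A(1+\mathcal A+\mathcal B).
\]
Hence there is $\delta_1>0$ such that, as long as $(1+t)^3(D+\E)\le\delta_1$, we have $\te\le2$ and
\be\label{late}
\mathcal A'+C^{-1}\mathcal B\le C(1+t)^3(D+\E).
\ee
By \eqref{decay}, every interval $[j,j+1]$ contains a time $t_j$ with $(D+\E)(t_j)\le Ce^{-\eta_1j}$. Integrating \eqref{late} from $t_j$ and using \eqref{decay}, we get $(D+\E)(t)\le Cj^3e^{-\eta_1j}$ on $[t_j,j+2]$, as long as the condition above holds there. For $j\ge j_0$, with $j_0$ depending only on the data, this improves the condition, which therefore holds on all of $[t_j,j+2]$. Combining this with the bounds on $[0,j_0+1]$, we conclude that $\te\le C$ and
\be\label{exp}
D(t)+\E(t)+\int_t^\infty\mathcal B\,d\tau\le Ce^{-\eta_1t/2},\qquad t\ge0 .
\ee

Finally, \eqref{sup} and \eqref{exp} give $\int_0^\infty\|\Pi-1\|_\infty dt\le C$. Since
\[
v_t=b-\frac{v\Pi}\mu\le C-C^{-1}v+C\|\Pi-1\|_\infty v,
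\]
we obtain $v\le C$. Then $b/v\ge C^{-1}$ in \eqref{vx}, so $\|v_x\|_2$ decays exponentially. Together with \eqref{lower} and \eqref{exp}, this proves \eqref{concl}. The remaining bounds in \eqref{class} follow from \eqref{exp} and the identities
\[
u_t=-\Pi_x,\qquad v_{xt}=u_{xx}=\Big(b-\frac{v\Pi}\mu\Big)_x,\qquad q_x=c\te_t+\Pi u_x,\qquad\te_{xx}=\Big(\frac{vq}\kappa\Big)_x .
\]
Uniqueness is contained in Lemma \ref{llocal}. The lemma, and with it Theorem \ref{thm}, is proved. \qed

\end{document}
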